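\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\e}{{\varepsilon}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kotani's theorem for chains of overlapping atoms}
\author{Claude}
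\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kotani's theorem and its extensions, an aperiodic chain built from finitely many kinds of compactly supported atoms has no absolutely continuous spectrum. We remove the assumption of compact support. For Gaussian and all other superexponentially decaying atoms, absolutely continuous spectrum forces the chain to be eventually periodic, and aperiodic subshifts with Boshernitzan's condition have Cantor spectrum of zero measure. For Sturmian chains we obtain zero measure spectrum, at every coupling, also for exponential tails such as $e^{-|x|}$ and $\cosh^{-2}x$. The main tool is a sharp uniqueness theorem: two potentials which take values in an interval of length $M$, and are reflectionless on a common set of positive measure, coincide if their difference is $O(e^{-\gamma x})$ at $+\infty$ with $\gamma>2\sqrt M$.
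\end{abstract}

\maketitle

\section{Introduction}

In the usual continuum model of a one-dimensional solid, the potential is a sum of contributions of individual atoms, placed along the line according to a symbolic sequence. Fix a finite alphabet $\cA$ and, for each $a\in\cA$, a length $\ell_a>0$ and a real Borel function $v_a$ such that
\begin{equation}\label{decay}
|v_a(x)|\le Ce^{-\gamma|x|},\qquad x\in\bbR,
\end{equation}
for some $\gamma>0$. A sequence $\omega\in\cA^\bbZ$ determines positions $t_n=t_n(\omega)$ by $t_0=0$, $t_{n+1}=t_n+\ell_{\omega_n}$, and an operator on $L^2(\bbR)$,
\begin{equation}\label{model}
H_\omega=-\frac{d^2}{dx^2}+V_\omega,\qquad V_\omega(x)=\sum_{n\in\bbZ}v_{\omega_n}(x-t_n).
\end{equation}
We denote the shift by $(S\omega)_n=\omega_{n+1}$, so that $V_{S^n\omega}=V_\omega(\cdot+t_n)$. We write $\osc V$ for the difference between the essential supremum and infimum of $V$.

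If the atoms $v_a$ have compact support, $V_\omega$ is assembled from finitely many pieces. Kotani \cite{Kot89} proved that an ergodic potential on $\bbZ$ with finitely many values is either periodic or has no absolutely continuous (a.c.) spectrum. Remling \cite{Rem11} removed the assumption of ergodicity, and Klassert--Lenz--Stollmann \cite{KLS} obtained the continuum version. Kotani's theorem is the basis of the general results on zero measure Cantor spectrum for quasicrystals, both discrete \cite{Suto,BIST,DL} and continuous \cite{DFG,LSS}; see \cite{BS} for a recent extension to metric graphs.

The number of pieces is no longer finite when the atoms have tails. Every atom is then felt everywhere, and two chains which agree on a half-line need not have equal potentials on any interval. Some potentials of infinite range have been treated by other means: random ones by Kirsch--Kotani--Simon \cite{KKS}, H\"older ones over subshifts of finite type by Avila--Damanik--Zhang \cite{ADZ}, and Baire generic ones by Damanik--Lenz \cite{DL22}. None of this applies to a given quasicrystal with given atoms. To our knowledge, the absence of a.c.\ spectrum has remained open even for the Fibonacci chain of Gaussians. The goal of this paper is to settle this problem.

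We must exclude models in which the potential does not see the sequence.

\begin{definition}
Two sequences $\omega\ne\eta$ form an \emph{asymptotic pair} if $\omega_n=\eta_n$ for all $n\ge0$. The model \eqref{model} is \emph{nondegenerate} if $V_\omega\neq V_\eta$ in $L^\infty(\bbR)$ for every asymptotic pair.
\end{definition}

\begin{proposition}\label{propnondeg}
The model is nondegenerate in each of the following cases:
\begin{enumerate}[(a)]
\item $v_a=g_av$, where $v\ne0$ in $L^\infty(\bbR)$, the constants $g_a$ are nonzero, and the pairs $(\ell_a,g_a)$ are distinct;
\item $\cA$ has two letters and at least one of the potentials $V_\omega$ is not periodic.
\end{enumerate}
\end{proposition}

Here constants count as periodic functions. Our first result concerns an arbitrary sequence.

\begin{theorem}\label{thmKotani}
Let the model be nondegenerate, let $\omega\in\cA^\bbZ$, and assume that \eqref{decay} holds with
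\begin{equation}\label{threshold}
\gamma>2\sqrt{\osc V_\omega}.
\end{equation}
If the restriction of $H_\omega$ to $[0,\infty)$ has nonempty a.c.\ spectrum, then $(\omega_n)_{n\ge0}$ is eventually periodic.
\end{theorem}

For atoms which decay faster than every exponential, such as Gaussians, \eqref{threshold} is automatic. For them, Kotani's theorem therefore holds with no restriction on the coupling or on the sequence.

\begin{definition}
A minimal subshift $\Omega\subset\cA^\bbZ$ obeys \emph{Boshernitzan's condition} if it carries an ergodic probability measure $\mu$ such that
\[
\limsup_{n\to\infty}\,n\min_{|w|=n}\mu([w])>0.
\]
Here $w$ runs over the words which occur in $\Omega$, and $[w]$ is the set of sequences in which $w$ occurs at position $0$.
\end{definition}

Such subshifts are uniquely ergodic \cite{Bos}. They include all Sturmian subshifts and all subshifts generated by primitive substitutions \cite{DL,DLb}. By minimality, the spectrum $\Sigma=\sigma(H_\omega)$ and the number $\osc V_\omega$ do not depend on $\omega\in\Omega$. By a Cantor set we mean a closed nowhere dense set without isolated points.

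\begin{theorem}\label{thmBosh}
Let $\Omega$ be an aperiodic minimal subshift which obeys Boshernitzan's condition. If the model is nondegenerate and \eqref{threshold} holds on $\Omega$, then $\Sigma$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

For atoms with exponential tails, \eqref{threshold} restricts the coupling. For Sturmian chains, this restriction can be replaced by regularity of the tail.

\begin{definition}
A function $v$ has an \emph{exponential expansion} if there are numbers $0<\gamma_1<\gamma_2<\dots$ tending to $\infty$ and real polynomials $P_j$, possibly zero, such that for every $k$,
\[
v(x)=\sum_{j\le k}P_j(x)e^{-\gamma_jx}+o(e^{-\gamma_kx}),\qquad x\to+\infty.
\]
\end{definition}

Examples are $e^{-x^2}$, $e^{-|x|}$, $(1+|x|)e^{-|x|}$, $\cosh^{-2}x$, $(1+e^{|x|})^{-1}$, and real linear combinations of their translates and dilates.

\begin{theorem}\label{thmSturm}
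Let $\Omega$ be a Sturmian subshift with any irrational slope. Assume that the two atoms obey \eqref{decay} for some $\gamma>0$ and have exponential expansions. If $V_\omega$, $\omega\in\Omega$, is not periodic, then $\Sigma$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

These results rest on a uniqueness theorem for general potentials. For a bounded real $V$ and $z\in\bbC\setminus\bbR$, let $\psi^\pm(x,z)$ be the solutions of $-u''+Vu=zu$ which are square integrable at $\pm\infty$ and equal to $1$ at $x=0$. Set
\[
m^\pm(x,z)=\frac{\partial_x\psi^\pm(x,z)}{\psi^\pm(x,z)}.
\]
The usual Weyl functions are $\pm m^\pm(0,z)$. The potential is \emph{reflectionless on $Z\subset\bbR$} if
\[
m^+(0,E+i0)=\overline{m^-(0,E+i0)},\qquad\text{a.e. }E\in Z.
\]
This property is invariant under translations of $V$. The results for compactly supported atoms all use Kotani's observation that, if $|Z|>0$, two such potentials which agree on a half-line agree everywhere. It turns out that exponential closeness is enough, and that the critical rate can be found exactly.

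\begin{theorem}[Uniqueness theorem]\label{thmunique}
Let $V_1,V_2$ take values in a common interval of length $M$ and be reflectionless on a common set of positive Lebesgue measure. If
\[
|V_1(x)-V_2(x)|\le Ce^{-\gamma x},\qquad x\ge0,
\]
with $\gamma>2\sqrt M$, then $V_1=V_2$ a.e.\ on $\bbR$.
\end{theorem}

\begin{proposition}\label{propsharp}
The constant $2$ in Theorem~\ref{thmunique} cannot be replaced by a smaller one.
\end{proposition}

Theorem~\ref{thmunique} also applies outside of symbolic dynamics. Note that the following statement requires no periodic orbits and no product structure of the measure.

\begin{corollary}\label{corflow}
Let $\phi_x$ be a continuous flow on a compact metric space, $\nu$ an ergodic probability measure, and $F$ a continuous real function. Assume that for some $p,q\in\supp\nu$, the function $F(\phi_xp)-F(\phi_xq)$ is not identically zero and is $O(e^{-\gamma x})$ as $x\to+\infty$, with $\gamma>2\sqrt{\max F-\min F}$. Then the Lyapunov exponent of the potentials $x\mapsto F(\phi_x\xi)$ is positive for a.e.\ real energy.
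\end{corollary}

Our main object is the limit at $+\infty$ of the Wronskian of solutions for two different potentials. In the language of cocycles, this is the stable holonomy of Bonatti--G\'omez-Mont--Viana \cite{BGV}, which was used for Schr\"odinger operators in \cite{ADZ}. We view it as a change of gauge which is real and analytic in the energy, so that it respects the reflectionless property. This forces it to continue analytically beyond its domain of convergence. Theorem~\ref{thmunique} then follows from Liouville's theorem, and Theorem~\ref{thmSturm} from a positivity argument at the boundary of that domain.

\begin{remark}
We do not treat polynomial tails, nor exponential tails beyond \eqref{threshold} for sequences which are not Sturmian. We also do not separate point spectrum from singular continuous spectrum.
\end{remark}

\section{Weyl theory for asymptotic potentials}

All potentials below are real and bounded. For a solution $u$ we write $\bu=(u,u')^\top$, and $T(x,z)$ is the transfer matrix, $\bu(x)=T(x,z)\bu(0)$. We will use two known results.

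\begin{theorem}[Kotani \cite{Kot84}]\label{thmK}
Consider a bounded ergodic family of potentials on $\bbR$, and let $Z$ be the set of real zeros of its Lyapunov exponent. Then, almost surely, $Z$ is an essential support of the a.c.\ spectrum of the operator on $[0,\infty)$.
\end{theorem}

A \emph{right limit} of $V$ is a limit in $L^1_{\mathrm{loc}}(\bbR)$ of $V(\cdot+x_n)$ with $x_n\to+\infty$.

\begin{theorem}[Remling \cite{Rem07}]\label{thmR}
Let $Z$ be an essential support of the a.c.\ spectrum of $-d^2/dx^2+V$ on $[0,\infty)$. Then every right limit of $V$ is reflectionless on $Z$.
\end{theorem}

A gauge-independent version of Theorem~\ref{thmR} is due to Bessonov--Luki\'c--Yuditskii \cite{BLY}.

Now consider two potentials $V_1,V_2$ and put $D=V_2-V_1$. Objects associated with $V_j$ carry the index $j$. If $u_j$ solves $-u_j''+V_ju_j=zu_j$, the Wronskian $W(u_1,u_2)=u_1u_2'-u_1'u_2$ obeys
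\begin{equation}\label{Wprime}
W(u_1,u_2)'=Du_1u_2.
\end{equation}
Let $\cN$ be the set of points of $\bbC$ which have a neighborhood on which
\[
\|T_j(x,z)\|\le Ce^{\rho x},\qquad x\ge0,\quad j=1,2,
\]
for some $C$ and some $\rho$ with $\int_0^\infty|D|e^{2\rho x}\,dx<\infty$. This set is open and symmetric with respect to $\bbR$. For $z\in\cN$ we define
\begin{equation}\label{Bdef}
B(u_1,u_2)=\lim_{x\to+\infty}W(u_1,u_2)(x)=W(u_1,u_2)(0)+\int_0^\infty Du_1u_2\,dx.
\end{equation}
The integral converges locally uniformly. Hence $B(u_1,u_2)=\bu_1(0)^\top\mathbf B(z)\bu_2(0)$, where $\mathbf B$ is a matrix function which is analytic on $\cN$ and real on $\cN\cap\bbR$.

If $J\subset\cN\cap\bbR$ is an interval, the small upper half-disks centered at points of $J$ all lie in one component of $\cN\cap\bbC_+$. We denote that component by $\cN_J$.

\begin{lemma}\label{lemkey}
If $V_1,V_2$ are reflectionless on $Z$ and $|Z\cap J|>0$, then
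\[
B(\psi_1^+,\psi_2^+)=B(\psi_1^-,\psi_2^-)=0,\qquad z\in\cN_J.
\]
\end{lemma}

\begin{proof}
Consider the analytic functions
\[
h^\pm(z)=B(\psi_1^\pm,\psi_2^\pm)=\begin{pmatrix}1&m_1^\pm(0,z)\end{pmatrix}\mathbf B(z)\begin{pmatrix}1\\ m_2^\pm(0,z)\end{pmatrix},\qquad z\in\cN_J.
\]
Since the potentials are bounded, $\psi_j^+$ and their derivatives are square integrable at $+\infty$. Their Wronskian is then integrable, so its limit $h^+$ is zero.

The functions $m_j^\pm(0,\cdot)$ have finite nontangential limits a.e., and $\mathbf B$ is continuous and real on $J$. By the reflectionless property, the nontangential limit of $h^-$ is the complex conjugate of that of $h^+$ at a.e.\ point of $Z\cap J$. Thus it vanishes on a set of positive measure. By the Luzin--Privalov theorem, $h^-=0$ on a half-disk, and therefore on $\cN_J$.
\end{proof}

We also need some standard estimates, uniform in the base point. For $z\notin[0,\infty)$ write $z=k^2$ with $\Im k>0$.

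\begin{lemma}\label{lemest}
Let $0\le V\le M$. Then $\psi^\pm$ extend analytically to $z\in\bbC\setminus[0,\infty)$ and have no zeros. Moreover:
\begin{enumerate}[(a)]
\item the quantities
\[
m^\pm(x,z),\qquad\frac1{m^+(x,z)-m^-(x,z)},\qquad\sup_{y\ge x}\left|\frac{\psi^+(y,z)}{\psi^+(x,z)}\right|
\]
are bounded, uniformly in $x\in\bbR$ and locally uniformly in $z\in\bbC\setminus[0,\infty)$;
\item if $\delta>0$ is fixed, $\Im k\ge\delta$ and $|k|$ is large, then the last supremum is at most $2$ and $m^\pm(x,z)=\pm ik+O(1)$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Dirichlet operators on all half-lines are nonnegative. Let $H_x$ be the one on $[x,\infty)$, and let $\chi$ be the translate to $x$ of a fixed smooth compactly supported function, with $\chi(x)=1$. The square integrable solution with value $1$ at $x$ is
\[
\chi-(H_x-z)^{-1}\bigl(-\chi''+(V-z)\chi\bigr).
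\]
It is analytic in $z\notin[0,\infty)$ and bounded in the Sobolev space $H^2(x,\infty)$, uniformly in $x$ and locally uniformly in $z$. The same holds on the left half-line. Moreover, $1/(m^--m^+)$ is the diagonal Green function of the nonnegative full-line operator, so it is bounded in the same way. This proves (a).

The bounded function $\varphi(y)=\psi^+(x+y)/\psi^+(x)$, $y\ge0$, obeys
\[
\varphi(y)=e^{iky}-\frac i{2k}\int_0^\infty\bigl(e^{ik|y-y'|}-e^{ik(y+y')}\bigr)V(x+y')\varphi(y')\,dy'.
\]
Hence $\|\varphi\|_\infty\le1+2M(\delta|k|)^{-1}\|\varphi\|_\infty$, and $\|\varphi\|_\infty\le2$ for large $|k|$. Differentiating at $y=0$ gives
\[
m^+(x,z)=ik-\int_0^\infty e^{iky}V(x+y)\varphi(y)\,dy=ik+O(1).
\]
The statement for $m^-$ follows by reflection.
\end{proof}

\section{Uniqueness theorem for reflectionless potentials}

\begin{proof}[Proof of Theorem~\ref{thmunique}]
Adding a constant, we assume $0\le V_j\le M$ with $M>0$. For $E<0$ the numbers $m_j^\pm(0,E)$ are real and distinct. Thus, up to a null set, the common set $Z$ lies in $J=[0,\infty)$.

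Let us first locate $\cN$. For a solution $u$ of either equation and $\kappa>0$, the function $R=\kappa^2|u|^2+|u'|^2$ obeys $R'=2\Re\bigl((V_j-z+\kappa^2)u\overline{u'}\bigr)$, so
\begin{equation}\label{energy}
|R'|\le\frac{|V_j-z+\kappa^2|}\kappa R.
\end{equation}
For $z=E\ge0$ and $\kappa^2=\max(E,M)$, the coefficient in \eqref{energy} is at most $2\sqrt M<\gamma$. With the same $\kappa$, it stays below a constant less than $\gamma$ for $z$ near $E$. Therefore $J\subset\cN$.

For $z=k^2$ and $\kappa=|k|$, the coefficient is at most $2|\Im k|+M/|k|$. Fix $k_0>\max(\gamma,4M/\gamma)$ and let
\[
\cP=\{k^2:\ |\Im k|\le\gamma/8,\ |k|\ge k_0\}.
\]
On $\cP$ the coefficient is at most $\gamma/2$, so $\cP\subset\cN$. The set $\cP\cap\bbC_+$ is connected and adjacent to $J$, so it lies in $\cN_J$.

Let $s_j$ be the solutions with $s_j(0)=0$, $s_j'(0)=1$, and consider the analytic function
\[
f(z)=B(s_1,s_2)=\int_0^\infty Ds_1s_2\,dx,\qquad z\in\cN.
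\]
By \eqref{energy},
\begin{equation}\label{inparabola}
|ks_j(x,z)|\le e^{\gamma x/4},\qquad f(z)=O(|k|^{-2}),\qquad z\in\cP,\quad x\ge0.
\end{equation}
We will show that $f$ continues from $\cN_J$ to an entire function which tends to zero at infinity.

For $z\notin[0,\infty)$, identity \eqref{Wprime} gives
\[
m_1^+(x)-m_2^+(x)=\int_x^\infty D(y)\frac{\psi_1^+(y)\psi_2^+(y)}{\psi_1^+(x)\psi_2^+(x)}\,dy.
\]
By Lemma~\ref{lemest}, this is $O(e^{-\gamma x})$ for $x\ge0$. Integrating, we see that $\psi_1^+/\psi_2^+$ and $\psi_2^+/\psi_1^+$ are bounded on $[0,\infty)$. By constancy of the Wronskian for a single potential,
\[
\psi_j^+(x)\psi_j^-(x)=\frac{m_j^+(0)-m_j^-(0)}{m_j^+(x)-m_j^-(x)},
\]
which is bounded as well. Hence the mixed products $\psi_1^+\psi_2^-$ and $\psi_1^-\psi_2^+$ are bounded on $[0,\infty)$. All these bounds are locally uniform in $z\notin[0,\infty)$, and uniform for $\Im k\ge\gamma/8$ and large $|k|$. It follows that
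\[
b^\pm(z)=m_2^\mp(0,z)-m_1^\pm(0,z)+\int_0^\infty D\psi_1^\pm\psi_2^\mp\,dx
\]
are analytic on $\bbC\setminus[0,\infty)$, and so is
\[
\tilde f(z)=-\frac{b^+(z)+b^-(z)}{\bigl(m_1^+(0,z)-m_1^-(0,z)\bigr)\bigl(m_2^+(0,z)-m_2^-(0,z)\bigr)}.
\]
Moreover, Lemma~\ref{lemest}(b) gives
\begin{equation}\label{outparabola}
\tilde f(z)=O(|k|^{-1}),\qquad\Im k\ge\gamma/8,\quad|k|\to\infty.
\end{equation}

On $\cN_J$ we have $b^\pm=B(\psi_1^\pm,\psi_2^\mp)$. Substituting
\[
s_j=\frac{\psi_j^+-\psi_j^-}{m_j^+(0)-m_j^-(0)}
\]
in the bilinear form $B$ and using Lemma~\ref{lemkey}, we obtain $f=\tilde f$ on $\cN_J$. By complex conjugation, the same holds on the reflection of $\cN_J$. Since $f$ is analytic near every point of $[0,\infty)$, the function $\tilde f$ extends to an entire function which agrees with $f$ on $[0,\infty)\cup\cP$. By \eqref{inparabola}, \eqref{outparabola} and Liouville's theorem, it vanishes identically. Thus $f=0$ on $[0,\infty)$.

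Finally, let $k\to+\infty$ along the real axis. For each fixed $x$ we have $ks_j(x,k^2)-\sin kx\to0$. By \eqref{inparabola}, dominated convergence and the Riemann--Lebesgue lemma,
\[
0=k^2f(k^2)=\int_0^\infty D(x)\sin^2kx\,dx+o(1)\longrightarrow\frac12\int_0^\infty D(x)\,dx.
\]
The assumptions of the theorem are preserved when both potentials are translated by any $x_0\in\bbR$. Hence $\int_{x_0}^\infty D=0$ for all $x_0\in\bbR$, and $D=0$ a.e.
\end{proof}

To see that the constant is sharp, we use the commutation method \cite{Deift} to place a shallow soliton at the bottom of a wide well.

\begin{proof}[Proof of Prop.~\ref{propsharp}]
Let $g$ be smooth and $1$-periodic, with $0\le g\le1$ and $g(0)=0$. Fix $\delta>0$ and put $V(x)=g(\e x)$. Below, $o(1)$ refers to $\e\to0$ and is uniform in $x$.

Take the solutions $\psi^\pm$ for $V$ at $z=-\delta^2$. They are positive and monotone, and $m^\pm$ are periodic in $x$. Put $\kappa(x)=\sqrt{V(x)+\delta^2}$. Applying \eqref{Wprime} to $V$ and the constant potential $V(x)$, we get
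\[
|m^\pm(x)\pm\kappa(x)|\le\int_0^\infty|V(x\pm y)-V(x)|e^{-\delta y}\,dy=o(1).
\]
In particular, for small $\e$ the ratio $r=\psi^+/\psi^-$ obeys $r(x)\le e^{-\delta x}$ for $x\ge0$ and $r(x)\ge e^{\delta|x|}$ for $x\le0$. By periodicity of $m^\pm$,
\[
r(x)\le Ce^{-\gamma x},\qquad\gamma=2\int_0^1\sqrt{g(y)+\delta^2}\,dy+o(1).
\]
The logarithmic derivatives of $\psi^-$ and $\psi^-+\psi^+$,
\[
w_1=m^-,\qquad w_2=\frac{m^-+rm^+}{1+r},
\]
are bounded solutions of $w'+w^2=V+\delta^2$. Define
\[
V_j=V-2w_j'=2w_j^2-V-2\delta^2.
\]
The map $u\mapsto u'-w_ju$ sends solutions for $V$ to solutions for $V_j$ and preserves square integrability at $\pm\infty$. It acts on initial data by a real matrix polynomial in $z$ with determinant $z+\delta^2$. The periodic potential $V$ is reflectionless on its spectrum, so $V_1,V_2$ are reflectionless on that set too.

We have $V_1=V+o(1)$, and $V_2=V+o(1)$ for $|x|\ge\e^{-1/2}$. For $|x|\le\e^{-1/2}$ we have $V=o(1)$ and $w_2^2\le\delta^2+o(1)$, so $-2\delta^2-o(1)\le V_2\le o(1)$. Thus, for small $\e$, both potentials take values in an interval of length $M=1+3\delta^2$. They are different, since $0<w_2<w_1$ for large $x$, and $V_1-V_2=O(r)=O(e^{-\gamma x})$. Choosing $\int_0^1\sqrt g$ close to $1$, then $\delta$ small, and then $\e$ small, we make $\gamma/\sqrt M$ arbitrarily close to $2$.
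\end{proof}

\begin{proof}[Proof of Corollary~\ref{corflow}]
Suppose that the Lyapunov exponent vanishes on a set $Z$ of positive measure. For $\nu$-a.e.\ $\xi$, every point of $\supp\nu$ is a limit point of $\phi_x\xi$ as $x\to+\infty$. By Theorems~\ref{thmK} and~\ref{thmR}, the potentials $F(\phi_xp)$ and $F(\phi_xq)$ are reflectionless on $Z$. This contradicts Theorem~\ref{thmunique}.
\end{proof}

\section{Kotani's theorem for overlapping atoms}

We return to the model \eqref{model}. By \eqref{decay}, the map $\omega\mapsto V_\omega$ is continuous from $\cA^\bbZ$ to $L^\infty_{\mathrm{loc}}(\bbR)$. For an asymptotic pair $\omega,\eta$, the atoms with $n\ge0$ cancel, so
\begin{equation}\label{difference}
V_\omega(x)-V_\eta(x)=\sum_{n<0}\bigl(v_{\omega_n}(x-t_n(\omega))-v_{\eta_n}(x-t_n(\eta))\bigr).
\end{equation}
This is $O(e^{-\gamma x})$ for $x\ge0$.

\begin{proof}[Proof of Prop.~\ref{propnondeg}]
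Suppose that $V_\omega=V_\eta$ for an asymptotic pair. For $0<\Re s<\gamma$, put
\[
\hat v_a(s)=\int_\bbR e^{sx}v_a(x)\,dx,\qquad F_a(s)=\sum_{n<0,\ \omega_n=a}e^{st_n(\omega)}-\sum_{n<0,\ \eta_n=a}e^{st_n(\eta)}.
\]
By \eqref{difference}, $\sum_a\hat v_aF_a=0$. Let $n$ be the largest index with $\omega_n\ne\eta_n$. Write $a=\omega_n$, $b=\eta_n$, $\tau=t_{n+1}(\omega)=t_{n+1}(\eta)$, and assume without loss of generality that $\ell_a\le\ell_b$. The terms with index greater than $n$ cancel.

In case (a), the Dirichlet series $\sum_cg_cF_c$ has the leading exponent $\tau-\ell_a$. Its coefficient is $g_a$ if $\ell_a<\ell_b$, and $g_a-g_b$ if $\ell_a=\ell_b$. It is nonzero in both cases. Hence $\hat v=0$, a contradiction.

In case (b), $F_a$ has the leading term $e^{s(\tau-\ell_a)}$, so it is not identically zero. The telescoping identity $\sum_{n<0}(e^{st_{n+1}}-e^{st_n})=1$ holds for both sequences and gives
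\[
(e^{s\ell_a}-1)F_a+(e^{s\ell_b}-1)F_b=0.
\]
Together with $\hat v_aF_a+\hat v_bF_b=0$, this implies $(e^{s\ell_b}-1)\hat v_a=(e^{s\ell_a}-1)\hat v_b$, that is,
\[
v_a(x)+v_b(x-\ell_a)=v_b(x)+v_a(x-\ell_b)\qquad\text{a.e.}
\]
Thus exchanging two adjacent cells of a chain never changes the potential. In any chain, one of the letters, say $c$, occurs infinitely often. By finitely many exchanges we can cover any bounded interval by consecutive cells of type $c$. Hence the potential is a limit in $L^\infty_{\mathrm{loc}}$ of $\ell_c$-periodic functions, so it is periodic. This holds for every chain, a contradiction.
\end{proof}

The next lemma is a standard variant of the Morse--Hedlund theorem.

\begin{lemma}\label{lempair}
If $(\omega_n)_{n\ge0}$ is not eventually periodic, the set of limit points of $S^n\omega$ as $n\to+\infty$ contains an asymptotic pair.
\end{lemma}

\begin{proof}
Call a word recurrent if it occurs infinitely often in $(\omega_n)_{n\ge0}$, and let $p(n)$ be the number of recurrent words of length $n$. Each recurrent word has a recurrent extension by one letter on either side.

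Suppose that for some $n$ the left extension is always unique. Then $p(n+1)=p(n)$, so the right extension is also unique. From some position on, all words of length $n+1$ in $\omega$ are recurrent. Each letter is then determined by the preceding $n$ letters, and $\omega$ is eventually periodic.

Therefore, for every $n$ there are letters $a\ne b$ and a word $w$ of length $n$ such that $aw$ and $bw$ are recurrent. This gives two limit points which agree at positions $0,\dots,n-1$ and differ at position $-1$. The set of limit points is compact, so we can let $n\to\infty$ along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmKotani}]
Suppose that $(\omega_n)_{n\ge0}$ is not eventually periodic, and take an asymptotic pair $\eta^1,\eta^2$ from Lemma~\ref{lempair}. The potentials $V_{\eta^1},V_{\eta^2}$ are right limits of $V_\omega$, so they take values in a common interval of length $\osc V_\omega$. If the a.c.\ spectrum is nonempty, they are reflectionless on a common set of positive measure by Theorem~\ref{thmR}. By \eqref{difference}, \eqref{threshold} and Theorem~\ref{thmunique}, they coincide. This contradicts nondegeneracy.
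\end{proof}

\section{Lyapunov exponent and Boshernitzan's condition}

From now on, $\Omega$ is an aperiodic minimal subshift which obeys Boshernitzan's condition. In this section we prove that the Lyapunov exponent vanishes on $\Sigma$, for every $\gamma>0$ in \eqref{decay}. The argument follows the one of Damanik--Lenz \cite{DL} for locally constant cocycles, with margins added to absorb the tails.

Call a function $F$ on $\Omega$ \emph{exponentially local} if there are $C,c>0$ such that the distance between $F(\omega)$ and $F(\eta)$ is at most $Ce^{-ck}$ whenever $\omega_n=\eta_n$ for $|n|\le k$. Let $A_n(\omega,z)$ be the transfer matrix of $V_\omega$ from $0$ to $t_n$. This is a cocycle over $S$, and $A_1(\cdot,z)$ is exponentially local by \eqref{decay}, locally uniformly in $z$. Put
\[
L(z)=\lim_{n\to\infty}\frac1n\int\log\|A_n(\omega,z)\|\,d\mu(\omega),\qquad\bar\ell=\int\ell_{\omega_0}\,d\mu(\omega).
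\]
By unique ergodicity, $t_n/n\to\bar\ell$ uniformly, and $\limsup n^{-1}\log\|A_n(\omega,z)\|\le L(z)$ uniformly in $\omega$ \cite{Fur}. By continuity and submultiplicativity, for all $z_0$ and $\e>0$ there is then a neighborhood of $z_0$ on which
\begin{equation}\label{upper}
\|A_n(\omega,z)\|\le Ce^{(L(z_0)+\e)n},\qquad n\ge0,\quad\omega\in\Omega.
\end{equation}
In particular, $L$ is upper semicontinuous.

\begin{lemma}\label{lemoccur}
There are $c_0>0$ and arbitrarily large $n$ with the following property. For every word $w$ of length $n$ which occurs in $\Omega$, the sequences in which $w$ occurs at some position in $[0,n/2]$ form a set of measure at least $c_0$.
\end{lemma}

\begin{proof}
Take a large $N$ such that all cylinders of length $N$ have measure at least $c/N$, and put $n=\lfloor N/2\rfloor$. Suppose that in some $\omega\in\Omega$, every occurrence of $w$ is followed by another one at distance at most $n/2$. These distances are periods of $w$. By the Fine--Wilf theorem, they are multiples of its least period. Then $\omega$ is eventually periodic, which is impossible in an aperiodic minimal subshift.

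Hence there is a word $w'$ of length $N$ in $\Omega$ which begins with $w$ and contains no occurrence of $w$ at positions $1,\dots,\lfloor n/2\rfloor$. The sets $S^{-i}[w']$, $0\le i\le n/2$, are disjoint, and their union has measure at least $cn/(2N)\ge c/5$.
\end{proof}

\begin{proposition}\label{propLzero}
$L(E)=0$ for all $E\in\Sigma$.
\end{proposition}

\begin{proof}
Let $E\in\bbR$ and $L=L(E)>0$. By the theorems of Kingman and Egorov, $k^{-1}\log\|A_k(\eta,E)\|\to L$ uniformly on a set $G$ with $\mu(G)>1-c_0$.

Take $n$ as in Lemma~\ref{lemoccur}, put $m=\lfloor n/4\rfloor$, and let $\omega\in\Omega$ be arbitrary. Apply the lemma to the word of length $n$ which begins at position $-m$ in $\omega$. We find $\eta\in G$ and $i\in[m,m+n/2]$ such that $S^i\eta$ agrees with $\omega$ at all positions in $[-m,3m)$. Since $\eta\in G$,
\[
\|A_{2m}(S^i\eta,E)\|\ge\frac{\|A_{i+2m}(\eta,E)\|}{\|A_i(\eta,E)\|}=e^{2mL+o(m)}.
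\]
The corresponding factors of the products $A_{2m}(\omega,E)$ and $A_{2m}(S^i\eta,E)$ differ by at most $Ce^{-cm}$. By telescoping and \eqref{upper}, the products differ by at most $Cme^{-cm}e^{2m(L+\e)}$, which is negligible if $2\e<c$. Thus $\|A_{2m}(\omega,E)\|\ge e^{2mL+o(m)}$ uniformly in $\omega$. By \eqref{upper} and $L>0$, we can fix $m$ such that
\begin{equation}\label{onescale}
\min_\omega\|A_{2m}(\omega,E')\|>4\max_\omega\|A_m(\omega,E')\|
\end{equation}
for $E'=E$. By continuity, \eqref{onescale} holds for all real $E'$ near $E$.

Let $P,Q\in\mathrm{SL}(2,\bbR)$ and let $\xi,\xi^\perp$ be an orthonormal basis of $\bbR^2$. Insert $I=\xi\xi^\top+\xi^\perp(\xi^\perp)^\top$ between $Q$ and $P$. Since $|P^\top\xi^\perp|=|P^{-1}\xi|$, we get
\[
\|QP\|\le|Q\xi|\,\|P\|+\|Q\|\,|P^{-1}\xi|.
\]
Together with \eqref{onescale}, this shows that for every nontrivial real solution at energy $E'$, the numbers $a_j=|\bu(t_{jm})|$ obey $\max(a_{j-1},a_{j+1})>2a_j$ for all $j\in\bbZ$. Such a sequence grows exponentially in at least one direction. Hence there are no nontrivial polynomially bounded solutions at energies near $E$. The energies which admit such solutions are dense in the spectrum \cite{Simon}, so $E\notin\Sigma$.
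\end{proof}

\begin{corollary}\label{correfl}
If $|\Sigma|>0$, then $V_\omega$ is reflectionless on $\Sigma$ for every $\omega\in\Omega$.
\end{corollary}

\begin{proof}
The potentials $V_\omega(\cdot+s)$, $0\le s<\ell_{\omega_0}$, form an ergodic family over the suspension flow of $(\Omega,S,\mu)$. Its Lyapunov exponent $L/\bar\ell$ vanishes on $\Sigma$. By minimality, every $V_\omega$ is a right limit of every member of this family. It remains to apply Theorems~\ref{thmK} and~\ref{thmR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBosh}]
By Lemma~\ref{lempair}, $\Omega$ contains an asymptotic pair. If $|\Sigma|>0$, the two potentials coincide by Corollary~\ref{correfl}, \eqref{difference} and Theorem~\ref{thmunique}, contrary to nondegeneracy. Thus $|\Sigma|=0$, and the closed set $\Sigma$ is nowhere dense. As the almost sure spectrum of an ergodic family of one-dimensional Schr\"odinger operators, it has no isolated points \cite{PF}.
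\end{proof}

\section{Sturmian chains with exponential tails}

Without \eqref{threshold}, the set $\cN$ may be disconnected, and Liouville's theorem is not available. Instead, we follow the identity of Lemma~\ref{lemkey} to a real boundary point, where the integral in \eqref{Bdef} diverges. This requires two lemmas. The first is the only additional property of Sturmian subshifts that we use.

\begin{lemma}\label{lemsums}
If $\Omega$ is Sturmian and $F:\Omega\to\bbR$ is exponentially local, then
\[
\sum_{i=0}^{n-1}F(S^i\omega)=n\int F\,d\mu+O(1),
\]
uniformly in $n$ and $\omega$.
\end{lemma}

\begin{proof}
The subshift is generated by the sequences $\mathbf 1_{[1-\alpha,1)}(\{\theta+n\alpha\})$, where $\{\cdot\}$ denotes the fractional part. The cylinders given by the positions $|n|\le k$ correspond to $2k+2$ arcs of the circle. Each arc has length $\{j\alpha\}$ for some $|j|\le2k+1$. Hecke's identity
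\[
\mathbf 1_{[0,\{j\alpha\})}(\{\theta\})-\{j\alpha\}=\{\theta-j\alpha\}-\{\theta\}
\]
shows, by telescoping, that the ergodic sums of the indicator of such a cylinder differ from their mean by at most $2k+1$.

Let $F_k$ be the conditional expectation of $F$ with respect to these cylinders. Then $F=F_0+\sum_{k\ge1}(F_k-F_{k-1})$ and $\|F_k-F_{k-1}\|_\infty\le Ce^{-ck}$. Hence the ergodic sums of $F$ differ from their mean by at most $C\sum_k(2k+2)^2e^{-ck}$.
\end{proof}

For $z\notin\Sigma$, the initial data $\bu(0)$ of the solutions for $V_\omega$ which are square integrable at $-\infty$ form a line $e(\omega,z)\subset\bbC^2$. For real $z$ it is spanned by a real vector.

\begin{lemma}\label{lemline}
Let $\Delta$ be a closed disk disjoint from $\Sigma$. Then $e$ is continuous on $\Omega\times\Delta$ and exponentially local in $\omega$, uniformly in $z\in\Delta$. For $z\in\Delta$, the function
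\[
\Phi_z(\omega)=\log|A_1(\omega,z)\xi|,\qquad\xi\in e(\omega,z),\quad|\xi|=1,
\]
is exponentially local, and $\int\Phi_z\,d\mu=L(z)$.
\end{lemma}

\begin{proof}
Let $u$ be such a solution with $|\bu(0)|=1$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $\chi u=(H_\omega-z)^{-1}(-\chi''u-2\chi'u')$, and the Combes--Thomas estimate \cite{Simon} gives
\begin{equation}\label{CT}
|\bu(x)|\le Ce^{cx},\qquad x\le0,
\end{equation}
with $C,c>0$ uniform on $\Omega\times\Delta$. Let $\tilde u$ correspond in the same way to $(\eta,\tilde z)$. The chordal distance between the two lines is $|W(u,\tilde u)(0)|$. By \eqref{Wprime}, it is at most
\[
C\int_{-\infty}^0\bigl(|V_\omega(x)-V_\eta(x)|+|z-\tilde z|\bigr)e^{2cx}\,dx.
\]
This proves continuity and exponential locality. The line field $e$ is invariant under the cocycle, and by \eqref{CT} it is exponentially expanded. Its exponent $\int\Phi_z\,d\mu$ is therefore positive, so it equals $L(z)$ by Oseledets' theorem.
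\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSturm}]
As in the proof of Theorem~\ref{thmBosh}, it suffices to show that $|\Sigma|=0$. Suppose that $|\Sigma|>0$. Take an asymptotic pair $\eta^1,\eta^2\in\Omega$, and put $V_j=V_{\eta^j}$ and $D=V_2-V_1$. The positions $t_n$, $n\ge0$, are common to both chains. By Corollary~\ref{correfl}, both potentials are reflectionless on $\Sigma$, and by Prop.~\ref{propnondeg}(b), $D\ne0$.

Insert the exponential expansions of the atoms in \eqref{difference}. A sum of terms $P(x-t_n)e^{-\gamma_j(x-t_n)}$ over any set of negative indices is a polynomial times $e^{-\gamma_jx}$, and the remainders sum to $o(e^{-\gamma_kx})$. Thus $D$ has an exponential expansion. If all its polynomials were zero, $D$ would decay faster than every exponential, contrary to Theorem~\ref{thmunique}. Hence
\begin{equation}\label{tail}
D(x)=(d+o(1))x^pe^{-\beta x},\qquad x\to+\infty,
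\end{equation}
with $\beta>0$, $p\ge0$ and $d\ne0$. Exchanging the two sequences if necessary, we assume $d>0$.

Consider the set
\[
\cU=\{E\in\bbR:\ 2L(E)<\beta\bar\ell\}.
\]
By \eqref{upper} and \eqref{tail}, it is open and contained in $\cN$. It contains $\Sigma$ by Prop.~\ref{propLzero}. It is bounded below, because $L(E)\to\infty$ as $E\to-\infty$. Choose a component $J$ of $\cU$ with $|J\cap\Sigma|>0$, and let $E_*$ be its left endpoint. Then $E_*\notin\cU$, so
\begin{equation}\label{endpoint}
E_*\notin\Sigma,\qquad2L(E_*)\ge\beta\bar\ell.
\end{equation}
Let $\Delta$ be a closed disk centered at $E_*$ and disjoint from $\Sigma$. For real $E\in\Delta$, let $u_j$ be nontrivial real solutions for $V_j$ which are square integrable at $-\infty$. Letting $z\to E$ from the upper half-plane in Lemma~\ref{lemkey}, and using the continuity of $e$ and $\mathbf B$, we obtain $B(u_1,u_2)=0$ for $E\in J\cap\Delta$. In other words, for every $N\ge0$,
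\begin{equation}\label{identity}
\int_{t_N}^\infty Du_1u_2\,dx=-W(u_1,u_2)(t_N),\qquad E\in J\cap\Delta.
\end{equation}

Let us show that there is no cancellation between the cells in this integral. As $n\to\infty$, the lines $e(S^n\eta^1,E)$ and $e(S^n\eta^2,E)$ approach each other, and so do the matrices $A_1(S^n\eta^j,E)$, uniformly in $E\in\Delta\cap\bbR$. Take $N$ large, and normalize $u_1,u_2$ so that $\bu_1(t_N)$ and $\bu_2(t_N)$ are nearby unit vectors. The unit vectors $\bu_j(t_n)/|\bu_j(t_n)|$, $j=1,2$, are close up to sign for all $n\ge N$. The one-step matrices are close, bounded and have bounded inverses, so by induction the sign never changes.

Consequently, the functions $u_1/|\bu_1(t_n)|$ and $u_2/|\bu_2(t_n)|$ are uniformly as close as we wish on $[t_n,t_{n+1}]$, for all $n\ge N$, if $N$ is large. Each is a solution with unit initial data for a uniformly bounded potential. So it is bounded on this interval, and the integral of its square is bounded below. By \eqref{tail}, we can fix $N$ and $c_1>0$, independent of $E\in\Delta\cap\bbR$, such that
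\[
\int_{t_n}^{t_{n+1}}Du_1u_2\,dx\ge c_1e^{-\beta t_n}|\bu_1(t_n)|\,|\bu_2(t_n)|,\qquad n\ge N.
\]
The right-hand side of \eqref{identity} is at most $1$, so
\begin{equation}\label{sumbound}
\sum_{n\ge N}e^{-\beta t_n}|\bu_1(t_n)|\,|\bu_2(t_n)|\le\frac1{c_1},\qquad E\in J\cap\Delta.
\end{equation}
Each term of this sum is continuous in $E\in\Delta\cap\bbR$, because
\[
\log|\bu_j(t_n)|=\sum_{i=N}^{n-1}\Phi_E(S^i\eta^j).
\]
By Fatou's lemma, \eqref{sumbound} also holds at $E=E_*$. At that point, Lemmas~\ref{lemsums} and~\ref{lemline} give
\[
\log|\bu_j(t_n)|=nL(E_*)+O(1),\qquad t_n=n\bar\ell+O(1).
\]
By \eqref{endpoint}, the terms in \eqref{sumbound} are then bounded below by a positive constant. This contradiction shows that $|\Sigma|=0$.
\end{proof}

\end{document}
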